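\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\it Proof:}\quad}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Vassiliev invariants and the Kauffman polynomial of connected satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
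We determine how many Vassiliev invariants of order $n$ are obtained by evaluating the Kauffman polynomial on all connected satellites of a knot. For all sufficiently large $n$ they span, modulo invariants of lower order, a space of dimension exactly $(n-2)\lfloor n/2\rfloor-2$. This is asymptotically twice the dimension found by Chmutov, Dasbach and Vaintrob for the HOMFLY polynomial. More precisely, we find the image of the $\so(N)$ weight system on each eigenspace of cabling. For an even number of legs $u\geq4$, the image is cut out of the polynomials in $N$ of degree at most $n+1$ by four conditions: vanishing at $N=0,1,2$, and one relation coming from $\so(3)\cong\spl(2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Birman and Lin \cite{BL} showed that the Jones, HOMFLY and Kauffman polynomials become generating series of Vassiliev invariants after an exponential change of variables. Each polynomial yields only linearly many invariants of a given order, and the exact numbers are known (see \cite{Lie}). One obtains more by evaluating the polynomial on satellites. If satellites with several components are allowed, the HOMFLY polynomial already gives superpolynomial growth \cite{D}. For \emph{connected} satellites, McDaniel and Rong \cite{MR} proved that only the winding number of the pattern matters modulo invariants of lower order, and they deduced a quadratic upper bound in the HOMFLY case.

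The problem is then to find the exact dimension for each of the three polynomials. For the Jones polynomial it is $\lfloor n/2\rfloor$ in order $n$, by the work of Melvin and Morton \cite{MM}. For the HOMFLY polynomial, Chmutov, Dasbach and Vaintrob \cite{CDV} recently showed that it is $\lceil((n-1)/2)^2\rceil$. They discuss the Kauffman analogue in their concluding section, and to our knowledge it has remained open.

In this paper, we solve the problem for the Kauffman polynomial in all sufficiently large orders. The dimension is
\[ (n-2)\lfloor n/2\rfloor-2 . \]
This number is an upper bound for every $n\geq6$. It is not attained in some small orders, and we do not compute the order from which equality holds.

The dimension is the sum over $u$ of the ranks of the $\so(N)$ weight system on diagrams of degree $n$ with $u$ legs. The values of this weight system are polynomials in $N$. They satisfy a few linear relations which come from abelian Lie algebras and from the isomorphisms between Lie algebras of small rank. Our task is to prove that there are no others, uniformly in $u$.

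We take the plan of the proof from \cite{CDV}. The essential case is that of products of wheels. These are represented by a subalgebra of a polynomial ring in three variables, the subalgebra is studied through a conductor, and other diagrams are reached by inserting elements of Vogel's algebra $\Lambda$ \cite{Vo}. For $\so(N)$ we construct the conductor from Hankel determinants. We then use a contiguity relation for binomial coefficients to show that any linear relation among the weights of wheel products involves only their values at a bounded set of integers $N$. Such relations can be examined one integer at a time. No computer calculations are used.

This paper is organized as follows. In Section \ref{sec2}, we pass to diagrams, state the main result (Theorem \ref{main} and Corollary \ref{total}), and prove the upper bound. In Section \ref{sec3}, we evaluate the weight system on products of wheels (Proposition \ref{residue}). In Section \ref{sec4}, we treat diagrams with few legs (Theorem \ref{few}). In Section \ref{sec5}, we construct the conductor (Theorem \ref{conductor}). In Section \ref{sec6}, we determine the image of the wheel products (Theorem \ref{wheels}), and then treat all diagrams with many legs (Theorem \ref{many}).

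\section{Satellites and the $\so(N)$ weight system}\label{sec2}

We refer to \cite{BN,CDM} for Vassiliev invariants and weight systems. Vector spaces of diagrams and of polynomials are over $\Q$. Let $P_d$ denote the space of polynomials in $N$ of degree at most $d$.

\subsection{Symbols of satellites}

\paragraph{Open diagrams}
An open diagram of degree $n$ is a vertex-oriented uni-trivalent graph with $2n$ vertices. Its univalent vertices are called \emph{legs}. Let $\B_n^u$ be the span, modulo the AS and IHX relations, of the open diagrams of degree $n\geq1$ with $u$ legs in which every component contains a leg and a trivalent vertex. This space is zero unless $1\leq u\leq n$. Averaging over all ways of attaching the legs to a circle identifies $\bigoplus_u\B_n^u$ with the space of chord diagrams of degree $n$ modulo the 4T and 1T relations (see \cite{BN} and \cite[\S2.3]{CDV}). We therefore regard the symbol of an invariant of order at most $n$ as a functional on $\bigoplus_u\B_n^u$.

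\paragraph{The weight system}
Let $\g$ be a Lie algebra with a nondegenerate invariant form $\langle\,,\rangle$. Placing $X\in\g$ on every leg of an open diagram $D$ gives an invariant polynomial $f_D(X)$, and $f_{D\sqcup D'}=f_Df_{D'}$. We use the form to turn a polynomial $f$ into a differential operator $f(\partial)$ with constant coefficients.

For a positive integer $N$, let $\g_N=\so(N)$ with the form $\frac12\Tr(XY)$. For a negative even integer $N$, let $\g_N=\spl(-N)$ with the form $-\frac12\Tr(XY)$. Here $\Tr$ is the trace in the defining representation. In both cases the Casimir element acts on $\g_N$ by $2(N-2)$. The weight systems of the defining representations are given by a single polynomial $W(D)\in\Q[N]$:
\begin{equation}\label{W}
W(D)(N)=\operatorname{sign}(N)\,\bigl(f_D(\partial)\Tr e^X\bigr)(0),\qquad X\in\g_N.
\end{equation}
On a chord diagram, $W$ is computed by replacing each chord with an untwisted band minus a twisted band, and each resulting circle with a factor $N$ (see \cite[\S6]{BN}, \cite[Chapter 6]{CDM}). Hence in degree $n\geq1$ its values lie in $P_{n+1}$ and vanish at $N=0$ and $N=1$.

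\paragraph{The Kauffman polynomial}
Take the Kauffman polynomial \cite{Ka} in its Dubrovnik form, with value $1$ on the unknot. Set its framing variable equal to $e^{(N-1)h}$ and its skein variable equal to $e^h-e^{-h}$. Let $v_{n,N}$ be the coefficient of $h^n$. It is an invariant of order at most $n$, and its symbol is a nonzero multiple of $D\mapsto W(D)(N)$ (see \cite{BN,Lie}).

A knot in the solid torus defines a connected satellite operation $C$, by insertion into the zero-framed tubular neighborhood of a knot. Its homology class is the \emph{winding number} of $C$.

\begin{defn}
Let $\K_n$ be the span of the symbols of the invariants $v_{n,N}\circ C$, for all integers $N\geq1$ and all connected satellite operations $C$. Let $I_{n,u}=W(\B_n^u)\subset P_{n+1}$.
\end{defn}

The following result is due to Kricker, Spence and Aitchison \cite{KSA} and to McDaniel and Rong \cite{MR}. It is stated in this form in \cite[\S2.4]{CDV}.

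\begin{thm}\label{cabling}
If $v$ has order at most $n$ and $C$ has winding number $m\geq0$, then $v\circ C$ has order at most $n$. On $\B_n^u$ its symbol is $m^u$ times the symbol of $v$.
\end{thm}

The Kauffman polynomial of a knot does not depend on the orientation, so negative winding numbers give nothing new. By varying $m$ we can separate the values of $u$, and the evaluations at positive integers span the dual of $P_{n+1}$. Therefore
\begin{equation}\label{sum}
\dim\K_n=\sum_{u=1}^n\dim I_{n,u}.
\end{equation}
Every element $X$ of a Cartan subalgebra of $\so(N)$ is conjugate to $-X$ under $O(N)$. Thus $I_{n,u}=0$ for odd $u$.

\subsection{The main theorem and the upper bound}

\begin{defn}
Let $\pi=N(N-1)(N-2)$. For even $u$, let
\[ T_{n,u}=\bigl\{g\in\pi P_{n-2}:\ g(-2)=(-1)^{n-1}2^{2n-u}g(3)\bigr\}. \]
Let $Z_d$ be the space of $g\in P_d$ such that $g/(N-2)^d$ has a common value at $N=3,4,-2$, and a common value at $N=5,-4$.
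\end{defn}

By interpolation, $\dim T_{n,u}=n-2$ for $n\geq3$, and $\dim Z_d=d-2$ for $d\geq4$.

\begin{thm}\label{main}
There is a constant $u_0$ such that the following hold.
\begin{enumerate}
\item If $n\geq6$, then $I_{n,2}=\pi Z_{n-2}$.
\item If $u$ is even and $4\leq u\leq n$, then $I_{n,u}\subset T_{n,u}$. Equality holds if $n\geq2u+2$, and also if $u\geq u_0$.
\end{enumerate}
\end{thm}

This theorem is the union of Proposition \ref{upper}, Corollary \ref{two}, and Theorems \ref{few} and \ref{many} below.

\begin{cor}\label{total}
For $n\geq6$ we have $\dim\K_n\leq(n-2)\lfloor n/2\rfloor-2$. Equality holds for all sufficiently large $n$.
\end{cor}

\pf In (\ref{sum}), the term $u=2$ equals $n-4$, and each of the other $\lfloor n/2\rfloor-1$ even terms is at most $n-2$. If $n\geq2u_0$, then every $u$ satisfies one of the two conditions for equality. \eop

\begin{prop}\label{upper}
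For even $u$ we have $I_{n,u}\subset T_{n,u}$. Moreover, $I_{n,2}\subset\pi Z_{n-2}$.
\end{prop}

\pf Let $D$ be a diagram in $\B_n^u$, with $u=2k$. Since $\so(2)$ is abelian and $D$ has a trivalent vertex, $W(D)(2)=0$. Thus $W(D)\in\pi P_{n-2}$.

Suppose that the Casimir element acts on $\g$ by $2\tau$. Multiplying the form by $\lambda$ multiplies $f_D$ by $\lambda^{u-n}$ and $\tau$ by $\lambda^{-1}$. Hence for $\sll(2)$ with any invariant form,
\[ f_D=\gamma_D\,\tau^{n-k}\langle X,X\rangle^k, \]
where $\gamma_D$ does not depend on the form. We apply this to $\g_3$ and $\g_{-2}$, for which $\tau=1$ and $\tau=-4$. With $r^2=\langle X,X\rangle$, the function $\Tr e^X$ is $1+2\cosh r$ in the first case and $2\cos r$ in the second. In dimension three, the $k$th power of the Laplacian sends $r^{2k}$ to $(2k+1)!$. So (\ref{W}) gives
\[ W(D)(3)=2(2k+1)\gamma_D,\qquad W(D)(-2)=(-1)^{k-1}(-4)^{n-k}\,2(2k+1)\gamma_D . \]
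This proves the first inclusion.

Now let $u=2$. A component with one leg has $f=0$, so we may assume that $D$ is connected. For simple $\g$ we have $f_D=\gamma_D(\g)\tau^{n-1}\langle X,X\rangle$, where $\gamma_D(\g)$ depends only on the isomorphism type of $\g$. Since $D$ is connected, the formula also holds for $\g_4\cong\sll(2)\oplus\sll(2)$, with the constant of $\sll(2)$. The trace of the Casimir element, with the sign in (\ref{W}), is $N(N-1)$. Thus $W(D)/\pi$ equals $\gamma_D(\g_N)(N-2)^{n-2}$ at $N=3,4,-2,5,-4$. The second inclusion follows because $\g_3\cong\g_{-2}\cong\sll(2)$ and $\g_5\cong\g_{-4}$. \eop

\subsection{Vertex insertions}

Inserting an element of degree $d$ of Vogel's algebra $\Lambda$ at a trivalent vertex raises the degree of a diagram by $d$ and preserves its legs. It multiplies $W$ by a polynomial in $N$, the \emph{character} of the element. We use the following facts from \cite{Vo}. The character is multiplicative, and $\Lambda$ contains elements of degrees $1$ and $2p+3$, for $p\geq0$, with characters $t$ and $\omega\sigma^p$, where
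\[ t=N-2,\qquad\sigma=2(N+1)(N-4),\qquad\omega=2(N+2)(N-3)(N-4). \]
In particular,
\begin{equation}\label{insert}
tI_{n,u}\subset I_{n+1,u},\qquad\omega I_{n,u}\subset I_{n+3,u}.
\end{equation}

\begin{lem}\label{Lambda}
For $d\geq4$ we have $Z_d\cdot I_{n,u}\subset I_{n+d,u}$.
\end{lem}

\pf Give $t,\sigma,\omega$ the weights $1,2,3$, and let $Y_d$ be the span of their monomials of weight $d$. Since $\sigma$ and $\omega$ do not vanish at $N=2$, the space $Y_d$ is strictly larger than $tY_{d-1}$ for $d\geq2$. Hence $\dim Y_d\geq d$. The space $\Q t^d\oplus\omega Y_{d-3}$ consists of characters and has dimension at least $d-2$.

This space lies in $Z_d$. Indeed, $\omega$ vanishes at $3,4,-2$, and $(t,\sigma,\omega)$ takes the values $(3,12,28)$ at $N=5$ and $(-6,48,-224)$ at $N=-4$. So it equals $Z_d$. \eop

The wheel with two legs has weight $2\pi$. Together with Proposition \ref{upper}, this gives the first part of Theorem \ref{main}.

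\begin{cor}\label{two}
If $n\geq6$, then $I_{n,2}=\pi Z_{n-2}$.
\end{cor}

\section{Evaluating products of wheels}\label{sec3}

\subsection{A residue formula}

Consider polynomials $\varphi=(a-b)\psi$, where $\psi\in\Q[N,a,b]$ is homogeneous of degree $k-1$ in $a,b$.

\begin{defn}
Let $L$ be the $\Q[N]$-linear map on these polynomials given by
\begin{equation}\label{L}
L\bigl((a-b)a^ib^{k-1-i}\bigr)=2\binom{N+2i}{2k}.
\end{equation}
\end{defn}

We will often substitute $a=(z+1)^2$ and $b=z^2$, so that $a-b=2z+1$. We then write $\psi(z)=\sum\psi_iz^i$, with $\psi_i\in\Q[N]$. For a positive integer $N$, the right side of (\ref{L}) is the residue at $z=0$ of
\begin{equation}\label{form}
2z\,\psi(z)\,(1+1/z)^N\,dz .
\end{equation}
Therefore, as polynomials in $N$,
\begin{equation}\label{binom}
L(\varphi)=2\sum_i\psi_i\binom{N}{i+2}.
\end{equation}
Expanding (\ref{form}) at infinity, we see that for a negative integer $N$ the value of $L(\varphi)$ is the residue of (\ref{form}) at $z=-1$.

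For $i\geq1$, the derivative of $\binom{N}{i+2}$ at $N=2$ equals $(-1)^{i-1}\int_0^1s^{i-1}(1-s)^2ds$. So if $\psi_0(2)=0$, then
\begin{equation}\label{deriv}
L(\varphi)'(2)=2\psi_0'(2)-2\int_0^1\psi(-s)\big|_{N=2}\,(1-s)^2\,\frac{ds}{s}.
\end{equation}

Let $p_{2j}=\Tr X^{2j}$. Suppose that $D$ has $2k>0$ legs, and that $f_D$ is given on every $\so(N)$ by one polynomial in $N,p_2,p_4,\dots$. Let $[D]$ be the result of substituting
\[ p_{2j}=2(a^j-b^j) \]
in this polynomial. Then $[D]$ is divisible by $a-b$, and $[D\sqcup D']=[D][D']$. The next proposition is the orthogonal counterpart of \cite[(1.6)]{CDV}.

\begin{prop}\label{residue}
$W(D)=L([D])$.
\end{prop}

\pf It suffices to take $N=2r$ with $r\geq3$. Let $y_1,\dots,y_r$ be the usual orthonormal coordinates on a Cartan subalgebra, with basis $e_1,\dots,e_r$. Then $\Tr e^X=\sum_l(e^{y_l}+e^{-y_l})$. Put $\Delta=\prod_{i<j}(y_i^2-y_j^2)$.

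The pairing $(f(\partial)F)(0)$ is symmetric in $f$ and $F$. By Harish-Chandra's formula \cite{HC}, for invariant $F$ and $f$ the restriction of $F(\partial)f$ to the Cartan subalgebra is $\Delta^{-1}F(\partial)(\Delta f)$, computed with the restrictions of $F$ and $f$. Hence $W(D)$ is the limit as $y\to0$ of
\[ \sum_{l,\pm}\frac{\Delta(y\pm e_l)}{\Delta(y)}\,f_D(y\pm e_l). \]
Let $q(z)=\prod_l(z^2-y_l^2)$, and put $z=\pm y_l$ in the term indexed by $(l,\pm)$. The shift adds $2((z+1)^{2j}-z^{2j})$ to $p_{2j}$, and
\[ \frac{\Delta(y\pm e_l)}{\Delta(y)}=\frac{2z}{2z+1}\,\frac{q(z+1)}{q'(z)} . \]
For small generic $y$, the sum is therefore
\[ \frac1{2\pi i}\oint_{|z|=1/4}\frac{2z}{2z+1}\,\frac{q(z+1)}{q(z)}\,
f_D\Bigl(p_{2j}(y)+2(z+1)^{2j}-2z^{2j}\Bigr)\,dz, \]
where $\pi$ has its usual meaning and $f_D$ is written as a function of the $p_{2j}$. At $y=0$ the integrand becomes (\ref{form}) for $\varphi=[D]$. \eop

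\subsection{The wheel algebra}

Let $w_{2j}$ be the wheel with $2j$ legs, so that $f_{w_{2j}}$ is the trace of $(\ad X)^{2j}$. The adjoint representation is the exterior square of the defining one, and its character is $\frac12((\Tr e^X)^2-\Tr e^{2X})$. In particular,
\begin{equation}\label{triangular}
f_{w_{2j}}=(N-2^{2j-1})p_{2j}+\text{(a polynomial in $p_2,\dots,p_{2j-2}$)}.
\end{equation}
Write $a=A^2$ and $b=B^2$, and let $x_j=\frac12[w_{2j}]$. Our substitution turns $\Tr e^X$ into $N+2\cosh A-2\cosh B$. Expanding the adjoint character gives
\begin{equation}\label{xj}
x_j=Na^j-Nb^j+(4b)^j-(A+B)^{2j}-(A-B)^{2j}.
\end{equation}
With $h_j=(a^{j+1}-b^{j+1})/(a-b)$, this can be rewritten as
\begin{equation}\label{xj2}
x_j=(a-b)\Bigl((N-2)h_{j-1}-2\sum_{i=1}^{j-1}\binom{2j}{2i}b^ih_{j-1-i}\Bigr).
\end{equation}

\begin{defn}
Let $c=N(a-b)$, and let $R=\Q[a,b,c]$, graded by total degree. The \emph{wheel algebra} $S\subset R$ is the graded subalgebra generated by $x_1,x_2,\dots$.
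\end{defn}

The element $x_j$ has degree $j$, and
\begin{equation}\label{x123}
\begin{gathered}
x_1=c-2(a-b),\qquad x_2=x_1h_1-12b(a-b),\\
x_3=x_1h_2-30b(a-b)(a+2b).
\end{gathered}
\end{equation}
By Proposition \ref{residue}, the span of the weights of the wheel products with $2k$ legs is $L(S_k)$. Thus $L(S_k)\subset I_{2k,2k}$.

\begin{ex}\rm
By (\ref{binom}),
\[ \begin{array}{l}
L(x_1^2)=2(N-2)^2\left(\binom N2+2\binom N3\right),\\[6pt]
L(x_2)=2(N-2)\left(\binom N2+2\binom N3+2\binom N4\right)-24\binom N4 .
\end{array} \]
Both take the value $10$ at $N=3$ and the value $-160$ at $N=-2$, as Proposition \ref{upper} requires.
\end{ex}

\begin{ex}\label{dumbbell}\rm
Let $E\in\B_7^6$ be obtained from two copies of $w_4$ by joining one leg of each. We have $f_{w_4}=(N-8)p_4+3p_2^2$, with gradient $8(N-8)X^3+24p_2X$. Hence
\[ f_E=\tfrac1{16}\langle\nabla f_{w_4},\nabla f_{w_4}\rangle=2(N-8)^2p_6+12(N-8)p_2p_4+18p_2^3 . \]
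At $N=2$, the polynomial $[E]$ becomes $E_2=144\,b(a-b)(4b-a)$. We will only need that $E_2\neq0$.
\end{ex}

\section{Diagrams with few legs}\label{sec4}

\begin{thm}\label{few}
If $u\geq4$ is even and $n\geq2u+2$, then $I_{n,u}=T_{n,u}$.
\end{thm}

In this range there are enough vertex insertions that we need only the following information about wheels.

\begin{lem}\label{local}
Let $k\geq2$.
\begin{itemize}
\item[$(i)$] $L(S_k)$ contains a polynomial of degree $2k+1$.
\item[$(ii)$] The greatest common divisor of the polynomials in $L(S_k)$ is $\pi$.
\item[$(iii)$] The evaluations at $3$ and $4$ are linearly independent on $L(S_k)$, and so are the evaluations at $5$ and $-4$.
\end{itemize}
\end{lem}

\pf $(i)$ For $\varphi=x_1^k$ we have $\psi=(N-2)^k(2z+1)^{k-1}$. By (\ref{binom}), $L(x_1^k)$ has degree $2k+1$ and is positive at every integer $N\geq3$.

$(ii)$ We have just excluded common roots at the integers $N\geq3$. For $\varphi=x_k$, formula (\ref{xj2}) shows that $\psi_0=N-2$, and that $\psi(z)\leq0$ when $N=2$ and $z$ is real. By (\ref{deriv}), $L(x_k)$ has a simple root at $2$.

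Let $N_0\in\C$ be different from all integers $\geq2$. By (\ref{triangular}), setting $N=N_0$ maps $S_k\otimes\C$ onto the span of the products $\prod_i(a^{j_i}-b^{j_i})$ of degree $k$. We claim that this span contains all multiples of $a-b$ of degree $k$. The products $h_ih_j$ span the symmetric polynomials in $a,b$, and every polynomial is a symmetric polynomial plus $a-b$ times another. So the products with two or three factors span the multiples of $(a-b)^2$. The remaining dimension is supplied by $a^k-b^k$.

Choose $\varphi$ and $\tilde\varphi$ in $S_k\otimes\C$ which specialize to $(a-b)b^{k-1}$ and $(a-b)a^{k-1}$. The only common roots of $\binom{N}{2k}$ and $\binom{N+2k-2}{2k}$ are $0$ and $1$. So if $N_0\neq0,1$, one of $L(\varphi)$ and $L(\tilde\varphi)$ is nonzero at $N_0$. If $N_0$ is $0$ or $1$, every value of $L$ vanishes at $N_0$. It follows that $L(\varphi)\equiv2\binom N{2k}$ modulo $(N-N_0)^2$, and this polynomial has a simple root at $N_0$.

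$(iii)$ By (\ref{x123}), $x_1^2-x_2$ equals $10b(a-b)$ at $N=3$ and $(2a+6b)(a-b)$ at $N=4$. By (\ref{binom}), $L((x_1^2-x_2)x_1^{k-2})$ is zero at $3$ and positive at $4$. Since $L(x_1^k)$ is positive at $3$, the first pair is independent.

For the second pair, identify $\g_5$ with $\g_{-4}$. This rescales the form, which does not affect the polynomials $f_{w_{2j}}$. By (\ref{triangular}), these polynomials generate all invariants of $\so(5)$. The pairing $(f(\partial)F)(0)$ is nondegenerate on invariants. So by (\ref{W}), a dependence would make the traces of $X^{2k}$ in the vector and spin representations proportional. Up to constants these traces are $y_1^{2k}+y_2^{2k}$ and $(y_1+y_2)^{2k}+(y_1-y_2)^{2k}$, which are not proportional for $k\geq2$. \eop

\noindent{\it Proof of Theorem \ref{few}:}\quad
Let $d=n-u$ and $u=2k$, and write $L(S_k)=\pi J$. By Lemma \ref{local}, the space $J\subset P_{u-2}$ contains two coprime polynomials, one of degree $u-2$. Since $d-5\geq u-3$, B\'ezout's identity gives $P_{d-5}\cdot J=P_{n-7}$. Now $Z_d$ contains $\omega(N-5)(N+4)P_{d-5}$. By Lemma \ref{Lambda},
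\[ I_{n,u}\supset\pi\,\omega\,(N-5)(N+4)P_{n-7}. \]
This subspace has dimension $n-6$, and its elements vanish at $3,4,5,-4$. By Lemma \ref{local}$(iii)$, the space $\omega t^{d-3}L(S_k)$ supplies two polynomials which vanish at $3,4$ and have independent values at $5,-4$. The space $t^dL(S_k)$ supplies two with independent values at $3,4$. Thus $\dim I_{n,u}\geq n-2$, and Proposition \ref{upper} completes the proof. \eop

\section{The conductor of the wheel algebra}\label{sec5}

The \emph{conductor} of $S$ is the homogeneous ideal $\{v\in R:vR\subset S\}$ of $R$.

\begin{thm}\label{conductor}
The conductor contains a nonzero form $G\in\Q[a,b]$, and a form $H\in R$ which is not divisible by $a-b$.
\end{thm}

We first find one nonzero element of the conductor, and then remove its factors $c$ and $a-b$. Suppose that a sequence is given by $\xi_j=\sum_{l=1}^rm_l\lambda_l^j$ for $j\geq1$. Factoring the matrix below as a product gives, for every partition $\mu$ with at most $r$ parts,
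\begin{equation}\label{hankel}
\det\bigl(\xi_{\mu_i+r-i+j}\bigr)_{i,j=1}^r=\pm\, s_\mu(\lambda)\prod_lm_l\lambda_l\prod_{l<l'}(\lambda_l-\lambda_{l'})^2,
\end{equation}
where $s_\mu$ is the Schur polynomial. By (\ref{xj}), the sequence $x_j$ has this form, with
\[ \lambda=\bigl(a,\ b,\ 4b,\ (A+B)^2,\ (A-B)^2\bigr),\qquad m=(N,-N,1,-1,-1). \]

\begin{lem}\label{first}
The conductor contains $c^2G_1$ for some nonzero form $G_1\in\Q[a,b]$.
\end{lem}

\pf Let $\Sigma\subset\Q[a,b]$ be the algebra of symmetric polynomials in $\lambda_1,\dots,\lambda_5$. The coefficient of $s_\mu$ in (\ref{hankel}) has the form $c^2G_0$ with $0\neq G_0\in\Q[a,b]$, since $N^2(\lambda_1-\lambda_2)^2=c^2$. Therefore $c^2G_0\Sigma\subset S$.

The ring $\Q[a,b]$ is finite over $\Sigma$, because $a$ and $b$ are among the $\lambda_l$. The two rings also have the same fraction field. To see this, let $(a',b')$ be conjugate to $(a,b)$ over the fraction field of $\Sigma$. Then $b'$ and $4b'$ are both among the $\lambda_l$, which forces $b'=b$. Since $\sum\lambda_l=3a+7b$, we get $a'=a$.

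Clearing the denominators of finitely many module generators, we find a nonzero form $G_2$ with $G_2\Q[a,b]\subset\Sigma$. Put $G_1=G_0G_2$. Then $c^2G_1\Q[a,b]\subset S$. The lemma follows because $R=\Q[a,b][x_1]$ and $x_1\in S$. \eop

\begin{lem}\label{planes}
Let $\zeta$ be $c$ or $a-b$.
\begin{itemize}
\item[$(i)$] There is $g\in S$, not divisible by $\zeta$, with $gR\subset S+\zeta R$.
\item[$(ii)$] There is $f\in S$ which is divisible by $\zeta$ but not by $\zeta^2$.
\item[$(iii)$] For every other irreducible factor $\zeta'$ of $c^2G_1$, some element of $S$ is divisible by $\zeta'$ but not by $\zeta$.
\end{itemize}
\end{lem}

\pf $(i)$ We must show that the image of $S$ in $R/\zeta R$ contains a nonzero ideal. Modulo $a-b$, formula (\ref{xj2}) gives $x_j=jcb^{j-1}$, so the image contains $c\,\Q[b,c]$. Modulo $c$, the sequence $x_j$ involves only $\lambda_3,\lambda_4,\lambda_5$. By (\ref{hankel}), the image contains the products of a fixed nonzero form with all powers of $\lambda_3+\lambda_4+\lambda_5=2a+6b$. It is also closed under multiplication by $x_1=2b-2a$. These two linear forms generate $\Q[a,b]$.

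$(ii)$ By (\ref{x123}), the Jacobian of $(x_1,x_2,x_3)$ with respect to $(a,b,c)$ is, up to sign,
\[ \det\begin{pmatrix}x_1-12b&x_1-12a+24b\\ (x_1-30b)(2a+b)&x_1(a+2b)-30(a^2+2ab-6b^2)\end{pmatrix}. \]
This equals $108$ at $(a,b,c)=(1,1,1)$ and $8$ at $(1,0,0)$. So the map $(x_1,x_2,x_3)$ is a local isomorphism at a general point of the plane $\zeta=0$. Let $F=0$ be the irreducible equation of the image of this plane. Then $dF\neq0$ at a general point of the image, and we take $f=F(x_1,x_2,x_3)$.

$(iii)$ Suppose that $S\cap\zeta'R\subset\zeta R$. Then the image of $S$ modulo $\zeta'$ surjects onto its image modulo $\zeta$. Both are domains. The first has transcendence degree at most $2$, and the second has transcendence degree $2$ by $(i)$. So the surjection is an isomorphism. The minimal polynomial of a linear recurrence sequence is unchanged by field extension. Hence the sequence $(x_j)_{j\geq1}$ has the same minimal polynomial modulo $\zeta$ and modulo $\zeta'$.

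However, there are three mutually exclusive cases. Modulo $a-b$, the minimal polynomial has the double root $b$. Modulo $c$, it has the simple roots $\lambda_3,\lambda_4,\lambda_5$, whose ratios are transcendental over $\Q$. Modulo an irreducible form in $a,b$ other than $a-b$, formula (\ref{xj}) still makes sense. In that case the roots are simple, and the ratios of the nonzero roots are algebraic over $\Q$. This is a contradiction. \eop

\noindent{\it Proof of Theorem \ref{conductor}:}\quad
Let $\zeta$, $g$ and $f=\zeta f_1$ be as in Lemma \ref{planes}. Choose $g_1\in S$ with $g_1\equiv gf_1$ modulo $\zeta$. For every $j\geq0$,
\[ gg_1^j\,\zeta^jR\subset(gf)^j\,gR+\zeta^{j+1}R\subset S+\zeta^{j+1}R. \]
Write $c^2G_1=\zeta^eG'$ with $G'$ prime to $\zeta$, and let $v=\prod_{j<e}gg_1^j$. By induction, $vR\subset S+\zeta^eR$. By Lemma \ref{planes}$(iii)$, there is $v'\in S$ which is divisible by $G'$ but not by $\zeta$. Then
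\[ vv'R\subset S+c^2G_1R\subset S. \]
Taking a homogeneous component of $vv'$, we obtain a form in the conductor which is not divisible by $\zeta$.

For $\zeta=a-b$, this is the form $H$. For $\zeta=c$, write the form as $K_0+cK_1$ with $0\neq K_0\in\Q[a,b]$. The conductor then contains
\[ G=G_1K_0^2=G_1(K_0+cK_1)(K_0-cK_1)+c^2G_1K_1^2 . \]
\eop

\section{Diagrams with many legs}\label{sec6}

\begin{thm}\label{wheels}
For all sufficiently large $k$, we have $L(S_k)=T_{2k,2k}$.
\end{thm}

Fix $G$ and $H$ as in Theorem \ref{conductor}. After multiplying $G$ by a form, we may assume that
\[ G=(ab)^e(a-b)^eQ_0(a,b), \]
where $e\geq1$ and $Q_0$ is prime to $ab(a-b)$. In this section, ``$k$ is large'' means that $k$ exceeds a bound depending only on $G$, $H$ and any other fixed data in the statement.

Let $\ell$ be a linear functional on $P_{2k+1}$ which vanishes on $L(S_k)$, and extend it arbitrarily to $\Q[N]$. We must show that $\ell$ vanishes on $T_{2k,2k}$.

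\subsection{The contiguity relation}

Identify forms of degree $k-1$ in $a,b$ with polynomials in $y$ by setting $a=y$ and $b=1$. Put $\beta_i=\binom{N+2i}{2k}$, and define functionals $\ell_r$ on these polynomials by
\[ \ell_r(y^i)=\ell(N^r\beta_i),\qquad r\geq0 . \]
Thus $\ell\bigl(L(N^r(a-b)\psi)\bigr)=2\ell_r(\psi)$ when $\psi$ does not involve $N$. Let $U$ be the span of the $y^i$ with $e\leq i\leq k-1-e$. It corresponds to the forms divisible by $(ab)^e$.

The binomial coefficients satisfy
\[ (N+2i+1-2k)(N+2i+2-2k)\,\beta_{i+1}=(N+2i+1)(N+2i+2)\,\beta_i . \]
Multiply by $N^r$, collect powers of $N$, and apply $\ell$. We find that for $\deg\chi\leq k-2$,
\begin{equation}\label{contig}
\ell_{r+2}\bigl((y-1)\chi\bigr)+\ell_{r+1}(D_1\chi)+\ell_r(D_2\chi)=0,
\end{equation}
where $\theta=y\,d/dy$ and
\[ \begin{array}{l}
D_1\chi=(y-1)(4\theta+3)\chi-4ky\chi,\\[4pt]
D_2\chi=(y-1)(2\theta+1)(2\theta+2)\chi-2ky(4\theta+3-2k)\chi .
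\end{array} \]
If $\chi$ is divisible by $y^e$ and $\deg\chi\leq k-2-e$, then all three arguments in (\ref{contig}) lie in $U$.

\begin{defn}
Let $m,\rho\geq0$, and let $Q\in\Q[y]$ be prime to $y(y-1)$. Condition $\mathrm{V}(m,Q,\rho)$ holds if, for $0\leq r\leq\rho$, the functional $\ell_r$ vanishes on every element of $U$ divisible by $(y-1)^{\max(m+r-1,0)}Q$.
\end{defn}

Since $c^rG\,\Q[a,b]\subset S$ and $c^r=N^r(a-b)^r$, condition $\mathrm{V}(e,Q_0,\rho)$ holds for all $\rho$. The next two lemmas remove first $Q_0$ and then the extra powers of $y-1$.

\begin{lem}\label{regular}
Fix $m\geq1$, $Q$ and $\rho$, and let $Q_1$ be the product of the distinct irreducible factors of $Q$. If $k$ is large, then $\mathrm{V}(m,Q,\rho+2)$ implies $\mathrm{V}(m,Q/Q_1,\rho)$.
\end{lem}

\pf Let $r\leq\rho$. For $\deg\xi<\deg Q_1$, put
\[ \chi=y^e(y-1)^{m+r}QQ_1\,\xi . \]
Then $(y-1)\chi$ is divisible by $(y-1)^{m+r+1}Q$, and $D_1\chi$ is divisible by $(y-1)^{m+r}Q$. So the first two terms of (\ref{contig}) vanish, and $\ell_r(D_2\chi)=0$.

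Let $U'\supset U''$ be the subspaces of $U$ of multiples of $(y-1)^{m+r-1}Q/Q_1$ and of $(y-1)^{m+r-1}Q$. Then $D_2\chi\in U'$ and $\dim U'/U''\leq\deg Q_1$. If $\xi\neq0$, it is nonzero at some root of $Q$, say of multiplicity $\mu$. At this root $\chi$ has order $\mu+1$. The leading coefficient $4y^2(y-1)$ of the second order operator $D_2$ does not vanish there, so $D_2\chi$ has order exactly $\mu-1$. Thus $D_2\chi\notin U''$.

The polynomials $D_2\chi$ therefore span $U'/U''$. Since $\ell_r$ vanishes on them and on $U''$, it vanishes on $U'$. \eop

\begin{lem}\label{singular}
Let $d=\deg H$ and $\rho=5d+3$, and fix $m\geq0$. If $k$ is large, then $\mathrm{V}(m+1,1,\rho)$ implies $\mathrm{V}(m,1,\rho)$.
\end{lem}

\pf For $\max(m-1,0)\leq j\leq m+\rho-1$, put
\[ \gamma_j=\ell_{j-m+1}\bigl(y^e(y-1)^j\bigr). \]
By hypothesis, $\ell_{j-m+1}$ sends any element $(y-1)^j\xi$ of $U$ to $\xi(1)\gamma_j$. So it suffices to prove that all $\gamma_j$ vanish. We find two recurrences for this sequence.

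First take $\chi=y^e(y-1)^j$ and $r=j-m$ in (\ref{contig}). The coefficient of $(y-1)^j$ in $D_1\chi$ is $4(j-k)$, and the coefficient of $(y-1)^{j-1}$ in $D_2\chi$ is $4j(j-1-2k)$. No lower powers occur. Hence
\begin{equation}\label{rec}
\gamma_{j+1}+4(j-k)\gamma_j+4j(j-1-2k)\gamma_{j-1}=0
\end{equation}
for $\max(m,1)\leq j\leq m+\rho-2$.

Next write $H=\sum_ic^iH_i(a,b)$. The numbers $H_i(1,1)$ are not all zero, because $a-b$ does not divide $H$. Multiply $Hc^{j-m+1}(ab)^e(a-b)^m$ by the power of $b$ which brings its degree to $k$. The result lies in $S_k$, so
\[ \sum_{i=0}^dH_i(1,1)\,\gamma_{j+i}=0\qquad\text{for }m\leq j\leq m+\rho-1-d . \]
This recurrence has constant coefficients. Therefore, on the $3d+3$ integers $j$ with $m+d\leq j\leq m+\rho-1-d$, we can write
\[ \gamma_j=\sum_\nu q_\nu(j)\,\nu^j . \]
Here the $\nu$ are distinct nonzero complex numbers, the $q_\nu$ are nonzero polynomials, and $\sum(\deg q_\nu+1)\leq d$.

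Substitute this expression in the left side of (\ref{rec}). Because of the term $4j^2\gamma_{j-1}$, the coefficient of $\nu^j$ in the result is a polynomial in $j$ of degree exactly $\deg q_\nu+2$. If the sum is not empty, the result is a nonzero solution of a recurrence with constant coefficients, of order at most $3d$ and with nonzero roots. Such a sequence cannot vanish at $3d+1$ consecutive integers, which contradicts (\ref{rec}).

So $\gamma_j=0$ on the whole interval above. The outer coefficients in (\ref{rec}) are nonzero for $1\leq j\leq2k$, and hence all $\gamma_j$ vanish. \eop

\begin{prop}\label{integers}
If $k$ is large, then the restriction of $\ell$ to $P_{2k+1}$ is a linear combination of the evaluations at the integers $-2e,\dots,2e+1$.
\end{prop}

\pf Start from $\mathrm{V}(e,Q_0,\rho)$ with $\rho=5\deg H+3+2\deg Q_0$. Applying Lemma \ref{regular} $\deg Q_0$ times and Lemma \ref{singular} $e$ times, we obtain $\mathrm{V}(0,1,1)$. Thus $\ell$ vanishes on the $2k-4e$ polynomials
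\[ \beta_i,\quad N\beta_i,\qquad e\leq i\leq k-1-e . \]
The roots of $\beta_i$ are the integers from $-2i$ to $2k-1-2i$. At the two points $-2i-1$ and $-2i-2$, the polynomial $\beta_i$ is nonzero while all later ones vanish. It follows that our $2k-4e$ polynomials are linearly independent. They all vanish at the $4e+2$ integers $-2e,\dots,2e+1$. Since $\dim P_{2k+1}=2k+2$, they span the subspace of $P_{2k+1}$ which vanishes there. \eop

\subsection{Separating the integer values of $N$}

\noindent{\it Proof of Theorem \ref{wheels}:}\quad
By Propositions \ref{upper} and \ref{integers}, we may subtract from $\ell$ a combination of the four equations of $T_{2k,2k}$, so that it becomes a combination of the evaluations at
\[ \mathcal N=\{-2e,\dots,2e+1\}\setminus\{0,1,2,-2\}. \]
The set $\mathcal N$ does not depend on $k$. It remains to show that these evaluations are linearly independent on $L(S_k)$ for large $k$.

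For $N_0\in\mathcal N$, the value $L(\varphi)(N_0)$ is the residue of (\ref{form}) at a single point $z_0$. This point is $0$ if $N_0>0$ and $-1$ if $N_0<0$. The factor $z(1+1/z)^{N_0}$ has a pole there, of order between $1$ and $2e$. By (\ref{xj}), the value of $x_j$ at $(N_0,z_0)$ is
\[ N_0-2\quad\text{if }N_0>0,\qquad\quad M-2+4^j\quad\text{if }N_0=-M<0 . \]
In particular, $x_1\neq0$ at all these points.

The pair $(x_2/x_1^2,\,x_3/x_1^3)$ separates the points. Indeed, $x_2/x_1^2$ is $1/(N_0-2)$ or $(M+14)/(M+2)^2$, so it separates any two with the same sign of $N_0$. Also, $x_1x_3-x_2^2$ is zero for $N_0>0$, and equals $36(M-2)\neq0$ for $N_0=-M$.

Fix $N_0\in\mathcal N$. Multiplying suitable factors $x_2-\alpha x_1^2$ and $x_3-\alpha'x_1^3$, and raising the product to the power $2e$, we obtain a homogeneous $s\in S$ with the following properties. It is nonzero at $(N_0,z_0)$, and it vanishes to order at least $2e$ in $z$ at each of the other points. Let $\varphi=sx_1^p$ with $p=k-\deg s\geq1$. Then
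\[ \psi=(N-2)^p(2z+1)^{p-1}s, \]
so $L(\varphi)$ vanishes on $\mathcal N\setminus\{N_0\}$. Its value at $N_0$ is $\pm(N_0-2)^p$ times a polynomial in $p$. This polynomial is not zero: its leading term comes from the highest derivative of $(2z+1)^{p-1}$ in the residue, multiplied by the nonzero value of $s$. Hence $L(\varphi)(N_0)\neq0$ for large $k$. \eop

\subsection{Raising the degree}

\begin{thm}\label{many}
There is $u_0$ such that $I_{n,u}=T_{n,u}$ for all even $u\geq u_0$ and all $n\geq u$.
\end{thm}

\pf Let $u=2k$ with $k$ large. We claim that for every $j\geq0$, the space $I_{u+j,u}$ contains a polynomial with a simple root at $N=2$. For $j=0$ this follows from Lemma \ref{local}. Since $\omega(2)\neq0$, by (\ref{insert}) it suffices to treat $j=1$ and $j=2$.

Let $E$ and $E_2$ be as in Example \ref{dumbbell}. For large $k$ there is $p\geq1$ such that $G^2E_2^j(a-b)b^p$ has degree $k-3j$. This form lies in $S$, so it comes from a linear combination of wheel products. The disjoint union of this combination with $j$ copies of $E$ lies in $\B_{u+j}^u$. Its weight is $L((a-b)\psi)$, where
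\[ \psi=[E]^jE_2^jG^2b^p . \]
Here $\psi_0=0$ for all $N$. At $N=2$ we have $\psi=E_2^{2j}G^2b^p$, which is nonnegative for real $z$ and is not identically zero. By (\ref{deriv}), the derivative of the weight at $N=2$ is negative. This proves the claim.

We now use induction on $n$. The case $n=u$ is Theorem \ref{wheels}. For $n>u$, the space $I_{n,u}$ contains $tI_{n-1,u}$, which has dimension $n-3$ and consists of multiples of $(N-2)^2$. The claim provides one more dimension. Thus $\dim I_{n,u}\geq n-2$, and equality with $T_{n,u}$ follows from Proposition \ref{upper}. \eop

\begin{rmk}\rm
Some lower bound on $n$ is needed for equality in Corollary \ref{total}. The space $\B_{10}^{10}$ is spanned by the seven wheel products with ten legs, while $\dim T_{10,10}=8$. So Theorem \ref{many} fails for $u=10$, and the bound of Corollary \ref{total} is not attained for $n=10$. The number of partitions of $k$ is at least $2k-2$ for $k\geq6$, so counting wheel products gives no obstruction for $u\geq12$.
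\end{rmk}

\begin{ques}
Does Theorem \ref{many} hold with $u_0=12$?
\end{ques}

\end{document}
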